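# Certified scanning: A parameter space scanner with exact coverage and an optimal rate of wasted evaluations

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a scanning method that addresses two weaknesses of scanners assisted by deep learning (DL): a fixed fraction of the expensive evaluations is spent on invalid points, and the collected points have an uncontrolled distribution. Our scanner skips a random point only when an error bar around the prediction proves it invalid, so it returns exactly the valid points of a random scan of size $M$. For observables with $s$ derivatives in $d>s$ parameters, it wastes $O(M^{1-s/d})$ evaluations on average over the threshold, whatever the shape of the target region. For $s>d$ and a regular target boundary, the expected waste stays bounded however long the scan runs. We prove that no scanner improves on these rates. We also prove that for $s>1$ and $d\ge2$ every scanner that learns only from binary labels, including similarity learning with VEGAS, is worse by a power of $M$ in the worst case. The results are analytical, and no numerical tests are reported.

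## 1 Introduction

Data from the Large Hadron Collider and from dark matter searches have confined many theories beyond the standard model to thin and disconnected parts of their parameter spaces. Testing one point requires a call to a spectrum generator, often followed by slower codes. A useful scan must therefore make few calls on invalid points and still represent the whole allowed region.

Random sampling gives faithful coverage, but almost all of its calls are wasted. DL scanners train a network during the scan to preselect points [1–4]. In particular, `DLScanner`, by Hammad and Ramos [1], combines a similarity learning (SL) classifier with a VEGAS map. In a five-parameter scan of the minimal supersymmetric standard model (MSSM), it collects 10 000 valid points in 53 batches of 300 calls, an efficiency of about 63%. Other approaches use Bayesian active search [5] or evolutionary strategies [6]. Most recently, iterated normalizing flows reached a final efficiency of 86% in 19 dimensions [7]. The evidence for these methods is empirical, and two problems remain. First, coverage is not controlled: Ref. [1] observes that SL with VEGAS gives a narrower distribution, and Ref. [7] warns that sparse regions may be undersampled. Second, the usual protection, a fixed fraction of random points in each batch, makes the waste grow linearly with the size of the scan.

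Guarantees are known for related tasks. Discarding points by means of an error bar is standard in history matching [8], Lipschitz optimization [9] and level set estimation [10, 11], and we take our selection rule from there. The closest sampling result is due to Achddou, Lam-Weil, Carpentier and Blanchard [12]. For a density that is bounded away from zero and has Hölder exponent $s\le1$, they obtain $O(n^{1-s/d}\log^2n)$ rejections in $n$ calls, with a lower bound of order $n^{1-s/d}$. The same exponent governs noise-free kernel optimization [13]. These results do not cover a scan, where the target density jumps to zero at an unknown boundary. The usual analysis of the selection rule, recalled in Sec. 2.1, gives only $M^{d/(d+s)}$ wasted calls.

In this paper we determine the optimal rate. The gain comes from the valid points, which must be evaluated anyway and so provide training data at no extra cost. The difficulty is that they all lie on one side of the boundary. Our main tool, Theorem 1, shows that this one-sided sample suffices for any predictor with a valid error bar that shrinks as data are added. From it we derive the rate $M^{1-s/d}$, and a version in which $d$ is replaced by the dimension of a learned representation. We also prove the matching lower bound and a larger one for classifiers. To our knowledge these bounds are new.

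The paper proceeds as follows. Sec. 2 defines the scanning loop and proves the general bound. Sec. 3 constructs the regressors and derives their rates. Sec. 4 gives the lower bounds. Sec. 5 discusses the two examples of Ref. [1], and Sec. 6 concludes. Two lemmas on polynomials are proved in the Appendix.

## 2 Terminology of the certified scan

We rescale the parameters to $X=[0,1]^d$ and write $|x|=\max_i|x_i|$. A *call* returns the exact observables $f(x)\in\mathbb R^m$. On $\mathbb R^m$, $\|\cdot\|$ denotes either the maximum norm or the Euclidean norm. The target region with threshold $u$ is

$$T_u=\{x:\varphi(x)\le u\},\qquad \varphi=g\circ f,$$

where $g$ is a known function with $|g(y)-g(y')|\le\|y-y'\|$. After dividing each observable by its uncertainty, this covers experimental windows, $g=\max_j|y_j-y_j^{\rm exp}|$, and Gaussian likelihood cuts, $g=\sqrt{\chi^2}$. All functions and procedures are assumed measurable. The letters $C$ and $c$ denote positive constants that may change from line to line.

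*Candidates* are drawn independently from a prior density, which is uniform unless stated otherwise. They arrive at the times of a Poisson process of unit rate, and $\Pi_t$ is the set of candidates up to time $t$. A *random scan of size $M$* returns $\Pi_M\cap T_u$. This set has $Mp$ points on average, where $p$ is the prior probability of $T_u$.

Given a finite set $S$ of evaluated points, a *certified regressor* supplies a prediction $\hat f(x|S)$ and a bounded error bar $\rho(x|S)$ such that

$$\|f(x)-\hat f(x|S)\|\le\rho(x|S),\qquad \rho(x|S')\le\rho(x|S)\quad\text{for }S\subset S'. \tag{1}$$

The scan starts from $S=\emptyset$ and runs as follows.

1. **Proposal:** Take the next candidate $x$.
2. **Prediction:** Compute $\hat f(x|S)$ and $\rho(x|S)$.
3. **Selection:** Skip $x$ if $g(\hat f(x|S))-\rho(x|S)>u$.
4. **Refinement:** Otherwise call $f(x)$, add $x$ to $S$, and collect it if it is valid.

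A call on an invalid point is *wasted*, and $W_M(u)$ counts the wasted calls up to time $M$. Eq. (1) gives $|\varphi-g(\hat f)|\le\rho$, which has two consequences.

- **(P1)** Every valid candidate is evaluated and collected.
- **(P2)** A wasted call at $x$ satisfies $0<\varphi(x)-u\le2\rho(x|S)$.

By (P1), the output equals that of the random scan point by point. The collected points are independent and follow the prior restricted to $T_u$, so every disconnected component has its correct weight. It remains to bound the waste.

### 2.1 The role of the valid points

Call a sequence $x_1,\dots,x_n$ of distinct points *$r$-novel* if $\rho(x_i|\{x_1,\dots,x_{i-1}\})\ge r$ for every $i$. Let $e_r(A)$ be the length of the longest $r$-novel sequence that can be formed from a finite set $A$, in any order. This is a sample version of the eluder dimension of Russo and Van Roy [14].

By (P2) and Eq. (1), the wasted calls with $\varphi-u\ge2r$ form an $r$-novel sequence. Hence

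$$W_M(u)\le e_r(\Pi_M)+\#\{x\in\Pi_M:\ u<\varphi(x)<u+2r\}. \tag{2}$$

This is the usual argument. If the two terms are of order $r^{-d/s}$ and $Mr$, the best choice of $r$ gives $M^{d/(d+s)}$. Eq. (2) makes no use of the valid calls. To include them, define

$$\Gamma(t)=\int_0^\infty \mathbb E\,e_r(\Pi_t)\,dr .$$

**Theorem 1.** *For any prior density and any certified regressor,*

$$\int_{\mathbb R}\mathbb E\,W_M(u)\,du\le6\sum_{j\ge1}\Gamma(M/2^j).$$

*Proof.* Fix $t>0$ and $r>0$. Let $n(u,r)$ count the wasted calls in the time interval $(t,2t]$ that have $2r\le\varphi-u<4r$. These calls belong to the set $\Pi'$ of candidates that arrive in $(t,2t]$ and have $u<\varphi\le u+4r$.

Take a longest $r$-novel sequence in $\Pi_t\cap T_u$, and append the $n(u,r)$ calls in their order of arrival. By (P2), each of them had $\rho(x|S)\ge r$ when it was made. At that moment $S$ contained the previously appended calls and, by (P1), all of $\Pi_t\cap T_u$. By Eq. (1), the extended sequence is therefore $r$-novel, so

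$$n(u,r)\le e_r\big((\Pi_t\cap T_u)\cup\Pi'\big)-e_r(\Pi_t\cap T_u).$$

The sets $\Pi_t\cap T_u$ and $\Pi'$ are independent Poisson processes on $T_u$ and $T_{u+4r}\setminus T_u$, each with intensity $t$ times the prior. Their union thus has the same distribution as $\Pi_t\cap T_{u+4r}$. With $F(u)=\mathbb E\,e_r(\Pi_t\cap T_u)$, we obtain

$$\mathbb E\,n(u,r)\le F(u+4r)-F(u).$$

The function $F$ is nondecreasing and lies between $0$ and $\mathbb E\,e_r(\Pi_t)$. The integral over $u$ telescopes and gives

$$\int_{\mathbb R}\mathbb E\,n(u,r)\,du\le4r\,\mathbb E\,e_r(\Pi_t).$$

A wasted call with $\varphi-u=\delta$ is counted in $n(u,r)$ exactly when $\delta/4<r\le\delta/2$. Consequently

$$W_{2t}(u)-W_t(u)=\frac1{\ln2}\int_0^\infty n(u,r)\,\frac{dr}r .$$

Combining the last two formulas yields $\int\mathbb E[W_{2t}(u)-W_t(u)]\,du\le(4/\ln2)\,\Gamma(t)\le6\,\Gamma(t)$. Summing over $t=M/2^j$ completes the proof. ∎

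The proof uses the loop only through (P1) and (P2), and it assumes nothing about the shape of $T_u$. The prior may be, for example, the density of a frozen VEGAS map.

## 3 Sampling methods

This section describes two certified regressors. Both may start from a network $\psi:X\to\mathbb R^m$ of any architecture, trained on a separate pilot sample and then frozen. The pilot calls are a fixed additional cost, and $\psi=0$ is allowed. We write $\bar f=f-\psi$ for the residual and predict

$$\hat f(x|S)=\psi(x)+\sum_{y\in S}w_y\bar f(y).$$

In each case there is a known function $\omega$ such that, for all $x$ and all finitely supported weights $w$,

$$\Big\|\bar f(x)-\sum_yw_y\bar f(y)\Big\|\le L\,\omega(x,w). \tag{3}$$

We choose the weights on $S$ that minimize $\omega$ and set $\rho(x|S)=L\min_w\omega(x,w)$. Both parts of Eq. (1) then hold. The constant $L$ is assumed known until Sec. 3.3.

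### 3.1 Polynomial regressor

Let $s>0$ and $\ell=\lceil s\rceil-1$, and let $D=\binom{d+\ell}{d}$ be the number of monomials of degree at most $\ell$. We write $\bar f\in\mathcal H(s,L)$ if at every $x$ there are coefficients with $\|a_\alpha(x)\|\le L$ and

$$\Big\|\bar f(y)-\sum_{\deg\alpha\le\ell}a_\alpha(x)(y-x)^\alpha\Big\|\le L|y-x|^s\qquad\text{for all }y\in X.$$

For integer $s$, any function with $s$ bounded derivatives lies in this class for some $L$. Since $a_0(x)=\bar f(x)$, inserting the expansion shows that Eq. (3) holds with

$$\omega(x,w)=\sum_y|w_y|\,|y-x|^s+\sum_{\deg\alpha\le\ell}\Big|\sum_yw_y(y-x)^\alpha-\delta_{\alpha0}\Big|. \tag{4}$$

Minimizing $\omega$ is a linear program, a variant of the minimal formulas of Davydov and Schaback [15]. We say that the weights are *exact* if $\sum_yw_yq(y)=q(x)$ for every polynomial $q$ of degree at most $\ell$. The second sum in Eq. (4) then vanishes.

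**Theorem 2.** *Let $\bar f\in\mathcal H(s,L)$. With $C$ depending only on $d$ and $s$,*

$$\int_{\mathbb R}\mathbb E\,W_M(u)\,du\le\begin{cases}CL\,M^{1-s/d},&s<d,\\ CL\ln^3(2+M),&s\ge d.\end{cases}$$

*Moreover, $\mathbb E\,W_M(u)=o(M)$ for every $u$.*

*Proof.* The choice $w=0$ shows that $\rho\le L$, so only $r\le L$ contributes to $\Gamma$. Divide $X$ into $K^d$ cubes of side $h=1/K$, where $K=\lceil(4DL/r)^{1/s}\rceil\le(C'L/r)^{1/s}$.

Suppose that a point has exact weights $|w_y|\le2$ on $D$ earlier points of its own cube. Then $\rho\le2DLh^s<r$, which cannot happen in an $r$-novel sequence. By Lemma A of the Appendix, a cube that holds $n$ candidates therefore contributes at most $C\ln(1+n)$ to $e_r$ on average. Jensen's inequality gives

$$\mathbb E\,e_r(\Pi_t)\le CK^d\ln(1+t/K^d)\le Cv\ln(1+t/v),\qquad v=(C'L/r)^{d/s}, \tag{5}$$

because $v\ln(1+t/v)$ increases with $v$. For $s<d$, changing variables from $r$ to $\xi=v/t$ gives

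$$\Gamma(t)\le CL\,t^{1-s/d}\int_0^\infty\xi^{-s/d}\ln(1+1/\xi)\,d\xi .$$

The integral converges, and the sum in Theorem 1 is geometric.

For $s\ge d$, replace $v$ in Eq. (5) by $C'L/r$, which is at least as large. Then

$$\Gamma(t)\le CL\int_1^\infty\ln(1+t/v)\,\frac{dv}v\le CL\min\{t,\ln^2(2+t)\},$$

and Theorem 1 gives the second bound.

Finally, Eqs. (2) and (5) show that $\limsup_M\mathbb E\,W_M(u)/M\le{\rm vol}\{u<\varphi<u+2r\}$. This volume tends to zero with $r$. ∎

The efficiency thus tends to 100% for every target of positive volume. The integrated bound is proportional to $L$, so a network with a smaller residual in the sense of $\mathcal H(s,L)$ lowers it in proportion.

For $s<d$, the series $\sum_jj^{-2}2^{-j(1-s/d)}W_{2^j}(u)$ has a finite expected integral over $u$. Hence, for almost every fixed threshold, $W_M(u)=O(M^{1-s/d}\ln^2M)$ with probability one.

A sharper statement holds when the boundary is well behaved. Let $B(x,h)=\{y:|y-x|\le h\}$. We call $u$ *regular* if there are $a,h_0>0$ such that, for all $0<h\le h_0$,

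- **(R1)** ${\rm vol}\{u<\varphi\le u+h\}\le h/a$;
- **(R2)** ${\rm vol}(T_u\cap B(x,h))\ge ah^d$ whenever $u<\varphi(x)\le u+ah$.

For example, suppose that $\varphi$ is continuous, that the level set $\{\varphi=u\}$ avoids the faces of $X$, and that $\varphi$ has a continuous nonzero gradient near it. The level set is then a compact $C^1$ hypersurface, and near it $|\varphi-u|$ is comparable to the distance from it. Both conditions follow.

**Theorem 3.** *Let $\bar f\in\mathcal H(s,L)$ with $s>1$, and let $u$ be regular. For $M\ge2$, with $C$ depending only on $d,s,L,a,h_0$,*

$$\mathbb E\,W_M(u)\le\begin{cases}CM^{1-s/d},&s<d,\\ C\ln M,&s=d,\\ C,&s>d.\end{cases}$$

*In particular, if $s>d$ and $p>0$, collecting $N$ valid points takes at most $N+C$ calls on average, for every $N$.*

*Proof.* Let $\Lambda$ be the constant of Lemma B. Consider a candidate $x$ that arrives at time $t$ with $\delta=\varphi(x)-u>0$, and put $h=(\delta/(4L\Lambda))^{1/s}$. Since $s>1$, there is $\delta_0\in(0,h_0]$ such that $\delta\le\delta_0$ implies both $h\le h_0$ and $\delta\le ah$.

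Suppose that $\delta\le\delta_0$. By (P1), $S$ contains a Poisson process of intensity $t$ on $T_u\cap B(x,h)$. By (R2) and Lemma B, this process carries exact weights with $\sum|w_y|\le\Lambda$, except with probability $C\exp(-ct\delta^{d/s})$. When such weights exist, $2\rho\le2L\Lambda h^s=\delta/2$, and (P2) rules out a wasted call.

The probability bound decreases with $\delta$. By (R1), the expected number of wasted calls with $\delta\le\delta_0$ is therefore at most

$$\frac Ca\int_0^Mdt\int_0^{\delta_0}e^{-ct\delta^{d/s}}d\delta\le C\int_0^M\min\{1,t^{-s/d}\}\,dt.$$

A wasted call with $\delta>\delta_0$ has $\rho>\delta_0/2$. A single unit weight in Eq. (4) gives $\rho(x|\{y\})\le DL|x-y|$. Any two such calls are thus more than $\delta_0/(2DL)$ apart, and their number is bounded by a constant. ∎

The same lemma improves the upper bound of Ref. [12]. Let $f\in\mathcal H(s,L)$ be a probability density with $f\ge c_0>0$ and $0<s<d$. Draw pairs $(x,y)$ with unit intensity on $X\times[0,L]$, call $f$ when $y\le\hat f+\rho$, and accept $x$ when $y\le f(x)$. The accepted points are independent samples of $f$, and they contain a Poisson process of intensity $c_0t$. Lemma B gives $\Pr(\rho>L\Lambda h^s)\le Ce^{-cth^d}$ for $h\le1$, so $\mathbb E\rho\le C\min\{1,t^{-s/d}\}$.

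Rejected calls occur at a rate of at most $2\int\rho\,dx\le2L$. Their expected number up to time $2n$ is $O(n^{1-s/d})$. The $n$th acceptance occurs after time $t\ge2n$ with probability at most $e^{-ct}$, so later times add $O(1)$. Hence $n$ samples cost $O(n^{1-s/d})$ rejections. This removes the factor $\log^2n$ and the restriction $s\le1$.

### 3.2 Kernel regressor on a learned representation

Ref. [1] argues that an SL network is governed by the dimension of its representation space. We now prove a statement of this kind for the certified scan, allowing the representation to be imperfect.

Let $z:X\to[0,1]^k$ be a frozen continuous encoder, with $k\le d$. Let $\kappa_k$ and $\kappa_d$ be Matérn kernels of unit variance and smoothness $\nu$ on $[0,1]^k$ and on $X$. Denote their reproducing kernel Hilbert spaces by $H_k$ and $H_d$. Fix $\varepsilon\in[0,1]$, and assume that each component of the residual has the form

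$$\bar f_j=F_j\circ z+\varepsilon G_j,\qquad\|F_j\|_{H_k}^2+\|G_j\|_{H_d}^2\le L_j^2. \tag{6}$$

The term $\varepsilon G_j$ is the part that the encoder misses. Put $L=\|(L_1,\dots,L_m)\|$ and

$$\Phi(x)=\big(\kappa_k(\cdot,z(x)),\ \varepsilon\kappa_d(\cdot,x)\big)\in H_k\oplus H_d.$$

Then $\bar f_j(x)=\langle(F_j,G_j),\Phi(x)\rangle$. By the Cauchy–Schwarz inequality, Eq. (3) holds with $\omega(x,w)$ equal to the Hilbert norm of $\Phi(x)-\sum_yw_y\Phi(y)$. Thus $\hat f-\psi$ and $\rho/L$ are the usual Gaussian process mean and standard deviation for the kernel $\kappa_k(z(x),z(x'))+\varepsilon^2\kappa_d(x,x')$.

**Theorem 4.** *Assume Eq. (6). For any prior density and $M\ge2$,*

$$\int_{\mathbb R}\mathbb E\,W_M(u)\,du\le CL\big[\Psi_k(M)+\varepsilon\Psi_d(M)\big],\qquad\Psi_k(M)=\begin{cases}M^{1-\nu/k},&\nu<k,\\ \ln^2M,&\nu=k,\\ \ln M,&\nu>k.\end{cases}$$

*The constant depends only on the two kernels. For $\varepsilon=0$ it depends only on $\kappa_k$, and the bound is independent of $d$.*

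*Proof.* We use the following classical estimate [16]: given a grid of spacing $h$ in a cube, the Matérn standard deviation is at most $Ch^\nu$ throughout the cube. Applied to both kernels, it gives for each integer $i\ge1$ a subspace of dimension at most $2i$ that lies within $Cb(i)$ of every $\Phi(x)$, where

$$b(t)=\min\{1,t^{-\nu/k}\}+\varepsilon\min\{1,t^{-\nu/d}\}.$$

Take an $r$-novel sequence $x_1,\dots,x_n$, and let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of the Gram matrix of the vectors $\Phi(x_1),\dots,\Phi(x_n)$. The Eckart–Young theorem gives $\sum_{j>2i}\mu_j\le Cn\,b(i)^2$, and so $\mu_{3i}\le C(n/i)\,b(i)^2$. Take $i=\lfloor j/3\rfloor$ for $j\ge3$, and use $\mu_j\le2n$ for $j\le2$. This yields

$$\mu_j\le C\,\frac nj\,b(j)^2\le C\Big(\frac nj\Big)^{1+2\nu/k}b(n)^2 .$$

By Gram–Schmidt orthogonalization, the Gram determinant is the product of the successive values of $(\rho/L)^2$. Since $n^n/n!\le e^n$,

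$$(r/L)^{2n}\le\prod_j\mu_j\le\big(Cb(n)\big)^{2n}.$$

Thus $e_r(A)\ge n$ requires $r\le CL\,b(n)$, and

$$\int_0^\infty e_r(A)\,dr\le CL\sum_{n\le\#A}b(n)\le CL\int_0^{\#A}b(t)\,dt.$$

The last expression is concave in $\#A$, so $\Gamma(t)\le CL\int_0^tb$. Inserting this in Theorem 1 proves the claim. ∎

Bounds on successive kernel standard deviations along arbitrary sequences also appear in Refs. [13, 17]. Theorem 1 is what converts such a bound into a count of wasted calls.

### 3.3 Calibrating the error bar

In practice $L$ is rarely known. Following the idea of AdaLIPO [9], we estimate it during the scan. Let $L(S)$ be the smallest constant for which Eq. (3) holds when $x$ and the support of $w$ lie in $S$. For one observable and the kernel regressor, this is the Hilbert norm of the interpolant.

We run the loop with $2L(S)$ in place of $L$. We also fix $\beta\ge1$ and, at each of the times $1^\beta,2^\beta,3^\beta,\dots$, evaluate one extra independent uniform point and add it to $S$. These *audits* cost at most $M^{1/\beta}$ calls.

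**Theorem 5.** *For either regressor, suppose that Eq. (3) holds with an unknown smallest constant $L_*\in(0,\infty)$. Then the expected number of valid candidates skipped during the entire infinite run is finite. Apart from the audits, Theorems 2–4 hold with $L=2L_*$, up to an additive constant independent of $M$.*

*Proof.* Choose $x$ and $w$ for which the left side of Eq. (3) exceeds $\frac12L_*\omega(x,w)$. Both expressions are continuous in the finitely many points involved. The inequality therefore persists when each point moves within a small neighborhood.

Let $I$ be the number of audits needed to hit all these neighborhoods. It has a geometric tail, so $\tau=I^\beta$ has finite mean. The time $\tau$ is independent of the candidates and does not depend on $u$.

After time $\tau$ we have $L_*<2L(S)\le2L_*$. The later candidates form a Poisson process, and they satisfy (P1) and (P2) with $\rho=2L_*\min\omega$. The proofs above apply to them unchanged.

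Only $\mathbb E\tau$ candidates arrive before $\tau$ on average. Each can be wasted only if $0<\varphi(x)-u\le3L_*\omega(x,0)$, which confines $u$ to an interval of bounded length. Their contribution to each bound is therefore a constant. ∎

For $s<d$, the choice $\beta=d/(d-s)$ preserves the rate $M^{1-s/d}$, audits included.

## 4 Limits for generic scanners

We now consider any adaptive, randomized scanner that makes finitely many calls and returns a set $O$ of valid points it has evaluated. We call it *label-only* if all it learns from a call is whether the point is valid. This includes the multi-layer perceptron and SL classifiers of Ref. [1], with or without a VEGAS map trained on the labels.

Efficiency alone is not a meaningful criterion, because a scanner could place all its points in one tiny valid ball. We therefore compare $O$ with a *reference sample* $O^*$. Given its size $N$, this sample consists of independent uniform points of $T_u$. We require only that $Mp/2\le N\le2Mp$ with probability at least $1/2$, which allows both fixed and Poisson sizes. The sample $O^*$ may be coupled to the scanner in any way. The loss is

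$$\mathcal R(f,u)=\mathbb E[\text{calls}-\#O]+\mathbb E\,\#(O\triangle O^*).$$

The second term counts the points that must be added or removed to turn the output into a faithful sample. For the certified scan with $Mp\ge8$, we may take $O^*=O$, so $\mathcal R=\mathbb E\,W_M(u)$.

**Theorem 6.** *Take $m=1$, $g(y)=y$ and $\psi=0$. Set*

$$\gamma=1-\frac sd\quad\text{for general scanners},\qquad\gamma=\frac{d-1}{d-1+s}\quad\text{for label-only scanners}.$$

*There are $c,M_0>0$, depending only on $d$ and $s$, such that the following holds for every $M\ge M_0$ and every scanner.*

*(a) Some $f\in\mathcal H(s,2)$ has $\int_{1/4}^{3/4}\mathcal R(f,u)\,du\ge cM^\gamma$.*

*(b) If $s>1$, some $f\in\mathcal H(s,2)$ has $\mathcal R(f,\frac12)\ge cM^\gamma$, where $u=\frac12$ is regular with constants depending only on $d$ and $s$.*

*Proof.* We use Assouad's method with a family of bumps, as is usual in boundary estimation [18]. Put $d'=d$ for general scanners and $d'=d-1+s$ for label-only scanners, so that $\gamma=1-s/d'$. Let $1/h$ be the smallest odd integer not below $M^{1/d'}$, and divide $X$ into cubes $Q$ of side $h$.

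Fix a smooth function $0\le\zeta\le1$ on the unit cube that equals $1$ on the central cube of side $1/4$ and vanishes outside the central cube of side $1/2$. Let $\zeta_Q$ be its rescaled copy on $Q$. For signs $\sigma_Q=\pm1$, define

$$f_\sigma(x)=x_1+\lambda h^s\sum_Q\sigma_Q\zeta_Q(x).$$

The derivatives of order $j$ of the second term are $O(\lambda h^{s-j})$. Hence $f_\sigma\in\mathcal H(s,2)$ for a small constant $\lambda\le1/8$. For $u\ge1/4$ we have $p\ge1/8$, so $Mp\ge2$ once $M\ge16$.

Let $D_Q$ be the part of $Q$ that is valid for $\sigma_Q=-1$ and invalid for $\sigma_Q=+1$. Put $I_Q=Q$ for general scanners and $I_Q=D_Q$ for label-only scanners. Calls outside $I_Q$ reveal nothing about $\sigma_Q$. Also ${\rm vol}\,I_Q\le h^{d'}\le1/M$, because ${\rm vol}\,D_Q\le2\lambda h^{d-1+s}$.

Fix all the other signs. Let $\mathcal R_Q^\pm$ be the part of the loss due to points of $Q$ when $\sigma_Q=\pm1$. Let $A$ be the event that the scanner makes a call in $I_Q$ and that the first such call lies in $D_Q$. The two runs agree until that call is answered, so $\Pr(A)$ is the same for both signs. For $\sigma_Q=+1$ the call is wasted, and therefore

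$$\Pr(A)\le\mathcal R_Q^+.$$

For $\sigma_Q=-1$, consider the event that $O^*$ has exactly one point in $I_Q$ and that this point lies in $D_Q$. Given $N\in[Mp/2,2Mp]$, its probability is at least

$$N\,\frac{{\rm vol}\,D_Q}{p}\Big(1-\frac1{Mp}\Big)^{2Mp}\ge\frac{M\,{\rm vol}\,D_Q}{32}.$$

If this event occurs and no loss is incurred in $Q$, that point is the only call in $I_Q$, so $A$ occurs. It follows that

$$\frac{M\,{\rm vol}\,D_Q}{64}\le\mathcal R_Q^-+\Pr(A)\le\mathcal R_Q^-+\mathcal R_Q^+ .$$

Averaging over all signs and summing over the cubes gives

$$\operatorname{mean}_\sigma\mathcal R(f_\sigma,u)\ge\frac M{128}\sum_Q{\rm vol}\,D_Q. \tag{7}$$

For (a), a point $x\in Q$ with $3/8\le x_1\le5/8$ belongs to $D_Q$ for an interval of thresholds of length $2\lambda h^s\zeta_Q(x)$, contained in $[1/4,3/4]$. For large $M$, the integral of the right side of Eq. (7) is thus at least $cMh^s\ge cM^\gamma$.

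For (b), each of the $h^{1-d}$ cubes centered on the plane $x_1=1/2$ has ${\rm vol}\,D_Q\ge2\lambda h^s(h/4)^{d-1}$. Eq. (7) again gives $cMh^s\ge cM^\gamma$. The gradient of $f_\sigma-x_1$ is $O(\lambda)$. For small $\lambda$, we have $\partial_1f_\sigma\ge1/2$, and $T_{1/2}$ is the region below a graph of small slope. This gives (R1) and (R2) with uniform constants. ∎

Rescaling $f$ and $u$ in part (a) gives $cLM^\gamma$ on $\mathcal H(s,L)$. For $s<d$, Theorem 2 is therefore optimal in both $M$ and $L$, and Theorem 3 is optimal in $M$, with no logarithmic gap. For $s>1$ and $d\ge2$, the label-only exponent is strictly larger than $\max\{0,1-s/d\}$.

Some averaging or regularity assumption on the threshold is necessary. If $x_1$ is replaced by the constant $1/2$ in $f_\sigma$, the same proof with $I_Q=Q$ gives a loss of order $M$ at $u=1/2$.

## 5 Examples

### 5.1 Three-dimensional test function

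Ref. [1] illustrates its loop on $[-10\pi,10\pi]^3$ with

$$O_{\rm 3d}=(2+P)^5,\qquad P=\prod_{i=1}^3\cos(x_i/7),\qquad|O_{\rm 3d}-150|<5\sqrt{2\ln2},$$

and reports 17 000 valid points from 90 000 calls.

On the target and its boundary, $0.70<P<0.75$. On the faces of the box, $|P|\le|\cos(10\pi/7)|<0.23$. The only critical values of $P$ are $0$ and $\pm1$. The threshold is therefore regular, and Theorem 3 applies with $s=4>d$ and any valid $L$. The certified scan collects $N$ independent uniform points of the target in $N+O(1)$ expected calls.

### 5.2 MSSM example

The MSSM scan of Ref. [1] has $d=5$ and requires $124\le m_h/{\rm GeV}\le126$. Each batch contains 10% random points, so its long-run efficiency cannot exceed $0.9+0.1p$, however good the network becomes. Table 1 compares the growth of the loss in five dimensions.

| Method | $s=2$ | $s=3$ | $s=4$ | $s=6$ |
|---|---|---|---|---|
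| Fixed fraction of random points [1] | $1$ | $1$ | $1$ | $1$ |
| Upper bound from Eq. (2), ignoring logarithms | $5/7$ | $5/8$ | $5/9$ | $5/11$ |
| Lower bound for every label-only scanner | $2/3$ | $4/7$ | $1/2$ | $2/5$ |
| **Certified scan (optimal)** | $\mathbf{3/5}$ | $\mathbf{2/5}$ | $\mathbf{1/5}$ | $\mathbf 0$ |

*Table 1: Exponent of $M$ in the worst-case loss for $d=5$, smoothness $s$ and a regular threshold.*

Ref. [1] found its classifiers faster than its regressor. Table 1 shows that the order reverses in the worst case for large scans of smooth observables, once faithful coverage is required.

Level crossings need not spoil the smoothness assumption. The ordered eigenvalues of a Hermitian matrix are Lipschitz functions of its entries, so one can take $f$ to be the mass matrix and include the diagonalization in $g$. We have not established which value of $s$ describes the output of SPheno. The application of Table 1 to that code is conditional on this input.

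## 6 Conclusion

Scans of new physics models usually trade efficiency against coverage. We have shown that for smooth observables a scan can return exactly the points of a random scan while its efficiency tends to one. The waste grows as $M^{1-s/d}$ for $s<d$, which no scanner can improve, and it is bounded for $s>d$ at a regular threshold. A learned representation replaces $d$ by its own dimension, up to a term proportional to what it misses. When the scale of the error bar is unknown, calibration loses only a finite expected number of valid points.

These guarantees have limits. They count expensive calls only, and all $M$ candidates must still pass through the regressor one at a time. They assume noise-free evaluations and a known lower bound on the smoothness, so discontinuities and failed spectrum calculations are not covered by the two regressors given here. The constants in Theorems 2–5 may be large in high dimension. We therefore make no claim about running time, or about the efficiency at the sample sizes of Refs. [1, 7]. An implementation with batched calls is the natural next step.

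## Appendix: Two lemmas on polynomials

We use a consequence of the multivariate Remez inequality [19]. For a nonzero polynomial $q$ on a cube and any $\eta>0$,

$$\text{the fraction of the cube where }|q|\le\eta\sup|q|\text{ is at most }C\eta^\theta. \tag{8}$$

Here $C,\theta>0$ depend only on the number of variables and a bound on the degree. The first lemma uses the determinant argument behind barycentric spanners [20].

**Lemma A.** *Draw $n$ independent uniform points in a cube. Consider sequences of distinct points among them in which no point has exact weights $|w_y|\le2$ on $D$ of its predecessors. The longest such sequence has expected length at most $C\ln(1+n)$, where $C$ depends only on $d$ and $\ell$.*

*Proof.* The case $n<D$ is immediate. Otherwise rescale to the unit cube, and let $V(y)\in\mathbb R^D$ be the vector of monomials at $y$. Let $\Delta$ be the smallest value of $|\det(V(y_1),\dots,V(y_D))|$ over all choices of $D$ distinct sample points.

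The determinant is a nonzero polynomial in the coordinates. By Eq. (8), $\mathbb E|\det|^{-\theta/2}<\infty$. Summing over the choices gives $\mathbb E\Delta^{-\theta/2}\le Cn^D$, and Jensen's inequality gives $\mathbb E\ln(1/\Delta)\le C\ln(1+n)$.

Take a point $x$ of the sequence after the first $D$, and choose the $D$ predecessors with the largest $|\det|$. Write $V(x)=\sum w_yV(y)$ in this basis. These weights are exact, so some $|w_y|>2$. By Cramer's rule, replacing $y$ by $x$ more than doubles $|\det|$.

The largest determinant thus starts at $\Delta$ or above and at least doubles at each step. By Hadamard's inequality it never exceeds $D^{D/2}$. The length is therefore at most $D+\log_2(D^{D/2}/\Delta)$. ∎

**Lemma B.** *Let $E\subset B(x,h)$ have volume at least $ah^d$, and let $Z$ be a Poisson process of intensity $t$ on $E$. Except with probability $Ce^{-ath^d/2}$, there are exact weights for $x$ on $Z$ with $\sum|w_y|\le\Lambda$. The constants $C$ and $\Lambda\ge1$ depend only on $a$, $d$ and $\ell$.*

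*Proof.* Consider the polynomials of degree at most $\ell$ with supremum norm one on $B(x,h)$. By Eq. (8), there is $\eta\in(0,1)$ such that each of them has $|q|>2\eta$ on a subset of $E$ of volume at least $ah^d/2$.

Choose a finite $\eta$-net of these polynomials. By rescaling, its size $C$ does not depend on $x$ or $h$. Except with probability $Ce^{-ath^d/2}$, the process $Z$ meets the subset belonging to every element of the net. In that case $\max_Z|q|\ge\eta\sup|q|$ for every polynomial of degree at most $\ell$.

The linear map $(q(y))_{y\in Z}\mapsto q(x)$ is then well defined and has norm at most $1/\eta$ with respect to the maximum norm. The Hahn–Banach theorem extends it to $\mathbb R^Z$ with the same norm. The coefficients of the extension are exact weights with $\sum|w_y|\le\Lambda=1/\eta$. ∎
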